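\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}

\begin{document}

\title{A SINGLE SNAPSHOT OF AN ARRAY OF INDEPENDENT BOSE-EINSTEIN CONDENSATES DISTINGUISHES FIXED ATOM NUMBERS FROM BROKEN SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interference of $K$ independent condensates with $N$ atoms each is compared with the prediction of the symmetry-breaking scenario, at the level of the full probability distribution of a snapshot after a long time of flight. The two scenarios give the same average fringe spectrum, and their distributions of any fixed number of atoms merge as $K$ grows. Nevertheless, one snapshot is proved to decide between them, with an error exponentially small in $K$ at fixed $N$. The only condition is that the mean number of detected atoms per condensate exceed an absolute constant. Any detection efficiency compatible with this condition is allowed, as are finite pixels and a small density of arbitrary counting errors. The exponential order of the error is optimal.
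\end{abstract}

\noindent\textit{Keywords:} Bose-Einstein condensation; interference; snapshot; spontaneous symmetry breaking; entropy; concentration of measure.

\section{Introduction}

Condensates that have never been in contact display fringes when they expand into one another. This has been seen with two condensates \cite{Andrews} and with an array of thirty \cite{Hadzibabic}. In the symmetry-breaking scenario, each gas is in a coherent state whose phase is chosen at random in each run. In the measurement-induced scenario, each gas has a fixed number of atoms and no phase, and the fringes are built up by the detection \cite{JY,CD}.

Ando, Yuasa and Iazzi \cite{AYI} computed the average and the covariance of the fringe spectrum for $K$ condensates of exactly $N$ atoms, and found that symmetry breaking reproduces both for large $N$. They closed with two questions. Can something conclusive be said about an individual snapshot? And how can the two scenarios be told apart, given that the difference seems to require a small $N$, where the fringes are hard to see?

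Several partial answers are known. Number states give less shot noise in the fringes than coherent or phase states do \cite{Polkovnikov,IGD,DZ}. For arrays, Ref.~\cite{Polkovnikov} also finds a self-averaging contrast whose variance depends weakly on the state. Such a finite change of a variance has to be established over many runs. For two large condensates, the counting statistics has been reduced to the symmetry-breaking form \cite{SR}, while effects beyond that form have been predicted when an interferometer is combined with population measurements \cite{ML}. In boson sampling, the random-phase model is called the mean-field sampler, and it is excluded by the suppression law of a lossless Fourier multiport \cite{Tichy}. Recent asymptotic formulas for multiport probabilities keep the number of sources fixed and let the particle number diverge \cite{Botero}. To our knowledge, no previous result lets a single lossy far-field image decide between the scenarios with vanishing error.

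In this paper we prove that it does, for a long array at fixed, sufficiently large filling. This answers the second question of Ref.~\cite{AYI}, and does so with a conclusive statement about one snapshot. The picture behind the result is a count of dimensions. The fringe spectrum has $2K-2$ real components, while the phases supply only $K-1$ parameters. Snapshots therefore lie near a surface of half the available dimension, and number fluctuations make the layer around this surface thicker.

Two obstacles stand between this picture and a proof. No saddle-point approximation in $N$ is available, since $N$ is fixed while $K\to\infty$. Moreover, the surface could come back close to itself exponentially many times, because a far-field intensity does not determine the field. We avoid both by estimating entropies, without ever reconstructing the phases.

\section{Snapshot Distribution and Its Entropy}

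We adopt the model of Ref.~\cite{AYI}: an ideal gas, whose condensates occupy $K$ orthonormal translates of one wave function with spacing $d$. In the limit of long time of flight, a photo measures the wave numbers $k$ of the atoms. The $n$th wave function is then a common envelope times $e^{-inkd}$. Orthonormality implies that the squared envelope, summed over the periods $2\pi/d$, is constant. The period in which an atom is found carries no information on the scenario, so we record only $x=-kd/2\pi$ modulo $1$. The modes become
\begin{equation}
\varphi_n(x)=e^{2\pi inx},\qquad n=1,\ldots,K,\quad x\in[0,1).
\end{equation}
For $c\in\mathbb{C}^K$ we write
\begin{equation}
f_c(x)=\frac1{\sqrt K}\sum_nc_n\varphi_n(x),\qquad
\Pi(x,x')=\sum_n\varphi_n(x)\varphi_n^*(x').
\end{equation}

Each atom is detected with probability $\eta$. We put $M=KN$ and $\nu=\eta N$. A snapshot $\xi$ is the set of the detected positions. Let $P$ be its distribution for the number state $|N,\ldots,N\rangle$. Let $Q$ be its distribution under symmetry breaking: the phases $\theta_n$ are independent and uniform, and $\xi$ is a Poisson process of intensity $\nu K|f_c|^2$ with $c_n=e^{i\theta_n}$. Equivalently, $Q$ arises from number states with independent Poisson occupations of mean $N$.

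The two distributions look alike in low orders. Expand $\prod_{i=1}^r\sum_n\varphi_n(x_i)\hat a_n=\sum_{m}A_m\prod_n\hat a_n^{m_n}$, where $\hat a_n$ is the annihilation operator of the $n$th condensate. The $r$-point correlation functions then satisfy
\begin{equation}
\rho_P^{(r)}=\eta^r\sum_m|A_m|^2\prod_n\Big[m_n!\binom{N}{m_n}\Big]
\le\nu^r\sum_m|A_m|^2=\rho_Q^{(r)}\le r!\,(\nu K)^r.
\label{eq:corr}
\end{equation}
The last step uses H\"older's inequality and $\E|f_c|^{2r}\le r!$ for random phases. The integrals of $\rho_P^{(r)}$ and $\rho_Q^{(r)}$ are $\eta^rM!/(M-r)!$ and $\eta^rM^r$. Hence the normalized $r$-atom distributions differ by at most $r(r-1)/2M$ in total variation. In addition, both scenarios give exactly
\begin{equation}
\E\Big|\sum_{x\in\xi}e^{2\pi ilx}\Big|^2=\nu K+\nu^2(K-l),\qquad l=1,\ldots,K-1 .
\end{equation}

The full distributions behave very differently. Let $\mathcal E=1-\sup_A|P(A)-Q(A)|$ be the least possible sum of the two error probabilities of a test based on one snapshot.

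\medskip\noindent\textbf{Theorem.}
\textit{There are absolute constants $\nu_0$ and $C_0$ with the following property. Fix $N$ and $\eta\in(0,1]$ with $\eta N\ge\nu_0$. Then there is $c=c(N,\eta)>0$ such that, for all sufficiently large $K$,}
\begin{equation}
(e\sqrt N)^{-K}\le\mathcal E\le e^{-cK}.
\label{eq:main}
\end{equation}
\textit{The upper bound is achieved by a test that reads only the atom counts in $C_0M$ equal pixels of $[0,1)$. It still holds if up to $cK$ atoms are added to or deleted from the image in an arbitrary way.}
\medskip

The lower bound is immediate. A Poisson variable of mean $N$ equals $N$ with probability at least $(e\sqrt N)^{-1}$, so that $Q\ge(e\sqrt N)^{-K}P$. The upper bound is proved in Sec.~3, with the tools that we now set up.

Let $\mathcal H$ be the space of real trigonometric polynomials with frequencies $0<|l|<K$. It carries the $L^2$ inner product and has dimension $D=2K-2$. Let $\mathcal P$ be the projection onto it. All the fringe amplitudes of a snapshot are collected in the vector
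\begin{equation}
X=\sum_{x\in\xi}v_x,\qquad v_x=\frac{\mathcal P\delta_x}{\nu\sqrt K},\qquad
v_x\cdot v_{x'}=\frac1{\nu^2K}\sum_{0<|l|<K}e^{2\pi il(x-x')}.
\label{eq:v}
\end{equation}
We blur it to $Y=X+\sigma W$, where $W$ is an independent standard Gaussian vector in $\mathcal H$. Let $e^{-T}$ be the density of $Y$, let $h=\E T(Y)$ be its entropy, and put $w=\E[W|Y]$. Gaussian convolution gives
\begin{equation}
\nabla T(Y)=\frac w\sigma,\qquad \E|w|^2\le D,\qquad\nabla^2T\le\frac1{\sigma^2},\qquad
\frac{\partial h}{\partial\ln\sigma}=\E|w|^2 .
\label{eq:gauss}
\end{equation}
The last relation is de Bruijn's identity \cite{CT}.

A difference of entropies forces a distance between distributions, as observed by Polyanskiy and Wu \cite{PW}. Couple $X$ with another vector $X'$, let $\varrho^2=\E|X-X'|^2$, and let $h'$ be the entropy of $X'+\sigma W$. Since $h'\le\E T(X'+\sigma W)$, a Taylor expansion and (\ref{eq:gauss}) yield
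\begin{equation}
\sigma^2(h'-h)\le\sigma\sqrt D\,\varrho+\varrho^2/2.
\label{eq:cont}
\end{equation}

\section{Discrimination of the Two Scenarios}

We first show that the entropy under $Q$ exceeds that under $P$ by an amount proportional to $K$. We then convert this gap into a test. The letter $C$ denotes absolute constants. For a random function $\kappa$ of $x$ or of $(x,x')$, we write $\rms{\kappa}^2=\E\int|\kappa|^2$. Until the last paragraph of Sec.~\ref{sec:pixel} we assume $\eta\le1/2$ and $\nu\ge1$.

\subsection{From Fixed to Poissonian Atom Numbers}

For $u\in[0,1]$, prepare the $n$th condensate with $N_n=B_n+B_n'$ atoms. Here $B_n$ is binomial with parameters $(N,u)$, $B_n'$ is Poisson with mean $N(1-u)$, and all these variables are independent. The snapshot has distribution $Q$ at $u=0$ and $P$ at $u=1$. Differentiating $\E(1+\lambda)^{N_n}=(1+u\lambda)^Ne^{N(1-u)\lambda}$ and comparing coefficients, we get the Stein--Chen type identity
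\begin{equation}
\frac{d}{du}\E\,g(N_n)=-\E\big[B_n\{g(N_n+1)-2g(N_n)+g(N_n-1)\}\big]
\label{eq:stein}
\end{equation}
for any $g$ of polynomial growth.

Let $O(\xi)$ be a real function that grows at most polynomially with the number of atoms. We regard it as an operator diagonal in the detected positions. Let $g(m)$ be its expectation in a number state with $N_n=m$, the other occupations being fixed. Expanding the commutators shows that, for $m\ge1$,
\begin{equation}
g(m+1)-2g(m)+g(m-1)=\frac{\langle[[\hat a_n,O],\hat a_n^\dag]\rangle-m^{-1}\langle\hat a_n^\dag[\hat a_n,O]\rangle}{m+1}.
\label{eq:second}
\end{equation}

The detection efficiency is described by a beam splitter,
\begin{equation}
\hat a_n=\sqrt\eta\int dx\,\varphi_n^*(x)\hat\psi(x)+\sqrt{1-\eta}\,\hat b_n ,
\end{equation}
where $\hat\psi$ refers to the detected atoms and $\hat b_n$ to the missed ones. All modes orthogonal to the $\hat a_n$ are empty. On our state vectors, therefore, $\hat\psi(x)$ acts as $\sqrt\eta\sum_n\varphi_n(x)\hat a_n$, and $\hat b_n$ acts as $\sqrt{1-\eta}\,\hat a_n$. Put $\Delta_xO(\xi)=O(\xi\cup\{x\})-O(\xi)$. Then $[\hat\psi(x),O]=(\Delta_xO)\hat\psi(x)$, and hence
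\begin{align}
[\hat a_n,O]&=\sqrt\eta\int\varphi_n^*(x)(\Delta_xO)\hat\psi(x),\nonumber\\
[[\hat a_n,O],\hat a_n^\dag]&=\eta\int\Delta_xO+\eta\iint\varphi_n^*(x)\varphi_n(x')\,\hat\psi^\dag(x')(\Delta_x\Delta_{x'}O)\hat\psi(x).
\label{eq:comm}
\end{align}

To turn these operators into ordinary random variables, imagine a heterodyne measurement of the missed atoms. It is a device of the proof only, and it does not affect the distribution of $\xi$. Let $z_n$ be the outcome for $\hat b_n$ multiplied by $\sqrt\epsilon$, where $\epsilon=1/[N(1-\eta)]\le1/\nu$. Heterodyne detection yields antinormally ordered moments. For any function $G(\xi)$ and any number state, we thus have
\begin{equation}
\langle\hat a_n^\dag G\hat a_{n'}\rangle=\frac{\langle G\,\hat b_n^\dag\hat b_{n'}\rangle}{1-\eta}
=N\,\E\big[G\,(z_n^*z_{n'}-\epsilon\delta_{nn'})\big].
\label{eq:het}
\end{equation}

Define $r_n=B_n/(N_n+1)$ and $s_n=r_n/N_n$, with $s_n=0$ if $N_n=0$. Let $\Pi_r(x,x')=\sum_nr_n\varphi_n(x)\varphi_n^*(x')$, and let $sz$ be the vector with components $s_nz_n$. Combining (\ref{eq:stein})--(\ref{eq:het}) gives the exact formula
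\begin{equation}
-\frac d{du}\E\,O=\E\int\kappa_1\,\Delta_xO+\E\iint\kappa_2\,\Delta_x\Delta_{x'}O,
\label{eq:rate}
\end{equation}
where the expectations are over the joint distribution of $(B_n,N_n,z_n)_n$ and $\xi$, and
\begin{align}
\kappa_1(x)&=\eta\sum_nr_n+\nu\epsilon\sum_ns_n-\nu Kf_{sz}^*(x)f_z(x),\nonumber\\
\kappa_2(x,x')&=\eta\nu\,\Pi_r^*(x,x')\big[Kf_z(x)f_z^*(x')-\epsilon\Pi(x,x')\big].
\end{align}

Let us estimate these kernels. The triples $(B_n,N_n,z_n)$ are independent and identically distributed. The phase of $z_n$ is uniform and independent of $(B_n,N_n,|z_n|)$. If $m$ atoms of the $n$th condensate are missed, $|z_n|^2/\epsilon$ has the gamma distribution of shape $m+1$. Note also that $r_n\le1$ and $s_n\le1/(N_n+1)$. Standard moment and lower-tail bounds for binomial, Poisson and gamma variables then give, uniformly in $u$ and $\eta\le1/2$,
\begin{equation}
\|s_n\|_{L^8}\le\frac CN,\qquad\|r_n-u\|_{L^8}+\big\||z_n|-1\big\|_{L^8}\le\frac C{\sqrt N}.
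\label{eq:mom}
\end{equation}

For an integer $q\ge5$, let $\zeta_n$ be the $q$th root of unity nearest to $z_n/|z_n|$. The $\zeta_n$ are independent and uniform, and $z_n-\zeta_n$ has zero mean. For independent centered $c_n$, one has $\E|f_c(x)|^4\le3\max_n\E|c_n|^4$. Therefore
\begin{equation}
\|f_z(x)\|_{L^4}\le C,\quad\|f_{sz}(x)\|_{L^4}\le\frac CN,\quad
\|f_z(x)-f_\zeta(x)\|_{L^4}\le C\Big(\frac1q+\frac1{\sqrt N}\Big).
\label{eq:four}
\end{equation}
With $\kappa_\zeta(x,x')=\eta\nu uK\,\Pi^*(x,x')f_\zeta(x)f_\zeta^*(x')$, we obtain
\begin{gather}
\rms{\kappa_1}\le C\eta K,\qquad\rms{\kappa_\zeta}\le C\eta\nu K^{3/2},\nonumber\\
\rms{\kappa_2-\kappa_\zeta}\le C\eta\nu K^{3/2}\Big(\frac1q+\frac1{\sqrt N}\Big).
\label{eq:kernels}
\end{gather}
The first two bounds follow directly from (\ref{eq:mom}), (\ref{eq:four}) and $\iint|\Pi|^2=K$. For the third, split $(\kappa_2-\kappa_\zeta)/\eta\nu$ into three parts.
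\begin{itemize}
\item For $K\Pi_{r-u}^*f_z(x)f_z^*(x')$, average over the phases of $z$ first. The mean square norm is at most $2K^2\,\E[\sum_n(r_n-u)^2\,(K^{-1}\sum_n|z_n|^2)^2]\le CK^3/N$.
\item For $uK\Pi^*[f_z(x)f_z^*(x')-f_\zeta(x)f_\zeta^*(x')]$, use (\ref{eq:four}) and $\iint|\Pi|^2=K$.
\item The remaining part $\epsilon\Pi_r^*\Pi$ has norm at most $\epsilon K^{3/2}\le2K^{3/2}/N$.
\end{itemize}

\subsection{Change of the Entropy}

Fix $u$ and $\sigma\ge1/\nu$. Let $T$ be the function of Sec.~2 for this value of $u$, and set
\begin{equation}
O=\E_W\,T(X+\sigma W).
\end{equation}
The function $T$ grows at most quadratically, and all moments of the atom numbers are finite. We may therefore differentiate under the integral sign, and $\partial h/\partial u$ is the derivative of $\E\,O$ with $T$ held fixed. It is given by (\ref{eq:rate}).

The Gaussian average makes $O$ an entire function of $X$ and controls all its derivatives. Let $A^2=\E_W|\nabla T(X+\sigma W)|^2$, so that $\E A^2\le2K/\sigma^2$ by (\ref{eq:gauss}). Parseval's identity for the Hermite expansion of $\nabla T(X+\sigma W)$ reads
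\begin{equation}
\sum_{j\ge1}\frac{\sigma^{2(j-1)}}{(j-1)!}\|\nabla^jO\|_{\rm HS}^2=A^2 .
\end{equation}
Consider the map $S\mapsto S[v_x^{\otimes j}]$ from tensors, with the Hilbert--Schmidt norm, to $L^2(dx)$. Its squared norm is the largest Fourier coefficient of $(v_x\cdot v_{x'})^j$. By (\ref{eq:v}), this is at most $(2/\nu^2)^{j-1}/(\nu^2K)$. In the Taylor series
\begin{equation}
\Delta_x\Delta_{x'}O=\sum_{i,j\ge1}\frac{1}{i!\,j!}\nabla^{i+j}O[v_x^{\otimes i},v_{x'}^{\otimes j}],
\end{equation}
the $(i,j)$ term consequently has $L^2(dx\,dx')$ norm at most
\begin{equation}
\frac A{\sigma\nu^2K}\,\frac{\sqrt{(i+j-1)!}}{i!\,j!}\Big(\frac{\sqrt2}{\sigma\nu}\Big)^{i+j-2}.
\end{equation}
These bounds are summable. Treating $\Delta_xO$ in the same way, we find
\begin{gather}
\rms{\Delta_xO}\le\frac C{\sigma\nu},\qquad
\rms{\Delta_x\Delta_{x'}O}\le\frac C{\sigma^2\nu^2\sqrt K},\nonumber\\
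\rms{\Delta_x\Delta_{x'}O-\nabla^2O[v_x,v_{x'}]}\le\frac C{\sigma^3\nu^3\sqrt K}.
\label{eq:diff}
\end{gather}

Introduce the positive quadratic form on real functions
\begin{equation}
\Sigma[g,g]=\sum_n\Big|\int\varphi_n^*f_\zeta\,g\Big|^2,
\label{eq:Sigma}
\end{equation}
whose kernel is $\mathrm{Re}[\Pi^*(x,x')f_\zeta(x)f_\zeta^*(x')]$. Let $\Sigma_\zeta$ be its restriction to $\mathcal H$. Then
\begin{equation}
\iint\kappa_\zeta\nabla^2O[v_x,v_{x'}]=\frac uN\tr[\Sigma_\zeta\nabla^2O].
\end{equation}
Apply the Cauchy--Schwarz inequality to the remaining terms of (\ref{eq:rate}), using (\ref{eq:kernels}) and (\ref{eq:diff}). This gives
\begin{equation}
-N\sigma^2\frac{\partial h}{\partial u}\ge u\,\sigma^2\,\E\tr[\Sigma_\zeta\nabla^2T(Y)]
-CK\Big(\sigma+\frac1q+\frac1{\sqrt N}+\frac1{\sigma\nu}\Big).
\label{eq:dh}
\end{equation}

The Hessian in (\ref{eq:dh}) need not be positive, and it is correlated with $\zeta$. Let $w_\zeta=\E[W|Y,\zeta]$. Integration by parts at fixed $\zeta$ gives $\sigma^2\E[\nabla^2T(Y)|\zeta]=\E[w\otimes w_\zeta|\zeta]$. The matrix $J_\zeta=\E[w_\zeta\otimes w_\zeta|\zeta]$ satisfies $0\le J_\zeta\le1$, because $W$ is independent of $\zeta$. Furthermore,
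\begin{equation}
\E|\Sigma_\zeta w_\zeta|^2\le\E\tr\Sigma_\zeta^2\le\iint|\Pi|^2\,\E|f_\zeta(x)f_\zeta(x')|^2\le2K.
\end{equation}
Writing $w=w_\zeta+(w-w_\zeta)$, we conclude that
\begin{equation}
\sigma^2\,\E\tr[\Sigma_\zeta\nabla^2T(Y)]\ge\E\tr[\Sigma_\zeta J_\zeta]-\big(2K\,\E|w_\zeta-w|^2\big)^{1/2}.
\label{eq:hess}
\end{equation}

\subsection{Counting Dimensions}

We now show that $\Sigma_\zeta$ acts in appreciably more than $K$ directions, and that $J_\zeta$ has trace at least about $K$. In a space of dimension $2K-2$, the two must overlap.

\paragraph{The directions of $\Sigma_\zeta$.}
There are absolute constants $\alpha,\gamma>0$ such that, for each $q\ge5$ and all sufficiently large $K$,
\begin{equation}
\E\tr\min(\Sigma_\zeta/\alpha,1)\ge(1+\gamma)K.
\label{eq:rank}
\end{equation}

To see this, take $\tau>0$ and let $\chi(x)$ be the indicator of $|f_\zeta(x)|\ge\tau$. Let $\Sigma'$ be the operator $\Sigma$ multiplied on both sides by the function $\chi/|f_\zeta|$. Bessel's inequality in (\ref{eq:Sigma}) gives $0\le\Sigma'\le1$. Each ordered eigenvalue of $\Sigma'$ is at most $\tau^{-2}$ times the corresponding eigenvalue of $\Sigma$. With $\phi=\arg[\Pi^*(x,x')f_\zeta(x)f_\zeta^*(x')]$, we have
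\begin{equation}
\tr\Sigma'=K\int\chi,\qquad\tr\Sigma'^2\le K-\iint|\Pi|^2\sin^2\phi .
\end{equation}
Since $\min(2\lambda,1)\ge2\lambda-\lambda^2$,
\begin{equation}
\tr\min(2\Sigma/\tau^2,1)\ge K-2K\int(1-\chi)+\iint|\Pi|^2\sin^2\phi.
\label{eq:rank2}
\end{equation}

Put $x'=x+y/K$ with $0<y<1$. As $K\to\infty$, $|\Pi|/K$ tends to $S(y)=\sin(\pi y)/\pi y<1$. By the central limit theorem, the pair $f_\zeta(x)$, $f_\zeta(x')\Pi/|\Pi|$ tends to a pair of standard circular Gaussians with correlation $S(y)$. Their relative phase $\phi_y$ has a density, so that
\begin{equation}
\gamma_0=\int_0^1dy\,S(y)^2\,\E\sin^2\phi_y>0 .
\end{equation}
This constant does not depend on $q$. Fatou's lemma bounds the mean of the last term of (\ref{eq:rank2}) below by $(\gamma_0-o(1))K$. Also, $\E\int(1-\chi)\to1-e^{-\tau^2}\le\tau^2$. The range of $\Sigma$ lies in the sum of $\mathcal H$ and the constants. By interlacing, the restriction to $\mathcal H$ lowers the left side of (\ref{eq:rank2}) by at most $1$. Thus (\ref{eq:rank}) holds with $\tau^2=\gamma_0/8$, $\alpha=\tau^2/2$ and $\gamma=\gamma_0/2$.

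For any $0\le J\le1$, one has $\tr[(\Sigma_\zeta-\alpha)J]\ge-\tr(\alpha-\Sigma_\zeta)_+$. In addition, $\E\tr J_\zeta=\E|w_\zeta|^2\ge\E|w|^2$. Hence (\ref{eq:rank}) implies
\begin{equation}
\E\tr[\Sigma_\zeta J_\zeta]\ge\alpha\big[\E|w|^2-D+(1+\gamma)K\big].
\label{eq:overlap}
\end{equation}

\paragraph{The thickness of the layer.}
Let $\mu(c)=\sqrt K\,\mathcal P|f_c|^2$. Suppose for a moment that the condensates are coherent states with amplitudes $\sqrt Nc_n$. Then $X$ and $z$ are independent. The snapshot is a Poisson process, and $z$ equals $c$ plus complex Gaussian noise of variance $\epsilon$ in each component. Both $X$ and $\mu(z)$ have mean $\mu(c)$, and adding their variances gives
\begin{equation}
\E|X-\mu(z)|^2=\Big(\frac D{\nu K}+\frac{2\epsilon(K-1)}K\Big)|c|^2+(K-1)\epsilon^2 .
\end{equation}
Averaging over the phases of $c$ turns the coherent states into Poisson mixtures of number states, with arbitrary means $N|c_n|^2$. Comparison of power series shows that the same formula holds in each number state, with $|c|^2$ replaced by $\sum_nN_n/N$. For every $u$, therefore, $\E|X-\mu(z)|^2\le5K/\nu$.

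Take $\nu^{-1/2}\le\sigma_0\le1/5$. Let $\zeta'$ be defined like $\zeta$, but with $q'=\lceil1/\sigma_0\rceil$ roots of unity. By (\ref{eq:four}), $\E|X-\mu(\zeta')|^2\le CK\sigma_0^2$. Gaussians maximize entropy at a given variance, so the mutual information at $\sigma=\sigma_0$ obeys
\begin{equation}
I(X;Y)\le K\ln q'+\frac D2\ln\Big(1+\frac{\E|X-\mu(\zeta')|^2}{D\sigma_0^2}\Big)\le K\ln\frac1{\sigma_0}+CK.
\label{eq:info}
\end{equation}

\paragraph{Averaging over the resolution.}
Let $\sigma_1=1/q$ and $\sigma_0=e^{-L}/q$, and assume $\nu\ge\sigma_0^{-2}$. A bar will denote the uniform average over $\ln\sigma\in[\ln\sigma_0,\ln\sigma_1]$. The next estimate is a finite-scale form of the known relation between dimension and estimation error in weak Gaussian noise \cite{WV}.

We have $h=I(X;Y)+\frac D2\ln(2\pi e\sigma^2)$. Integrate de Bruijn's identity, and use (\ref{eq:info}) at $\sigma_0$ and $I\ge0$ at $\sigma_1$. This yields
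\begin{equation}
\overline{\E|w|^2}\ge D-K-K\,\frac{C+\ln q}L .
\label{eq:av1}
\end{equation}
The same identity holds conditionally on $\zeta$. Since $w=\E[w_\zeta|Y]$, it gives
\begin{equation}
\E|w_\zeta-w|^2=\E|w_\zeta|^2-\E|w|^2=-\frac{\partial I(\zeta;Y)}{\partial\ln\sigma}.
\end{equation}
But $0\le I(\zeta;Y)\le K\ln q$, and therefore
\begin{equation}
\overline{\E|w_\zeta-w|^2}\le\frac{K\ln q}L .
\label{eq:av2}
\end{equation}
This is the step that makes a reconstruction of the phases unnecessary. However the surface folds, a variable of entropy $K\ln q$ cannot affect $w$ much at many different resolutions.

Throughout the chosen range of $\sigma$, the error term of (\ref{eq:dh}) is at most $CK/q$. Insert (\ref{eq:hess}), (\ref{eq:overlap}), (\ref{eq:av1}) and (\ref{eq:av2}) into (\ref{eq:dh}), and integrate over $u$. We obtain
\begin{equation}
\frac NK\,\overline{\sigma^2(h_Q-h_P)}\ge\frac12\bigg[\alpha\gamma-\alpha\frac{C+\ln q}L-\sqrt{\frac{2\ln q}L}\bigg]-\frac Cq .
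\end{equation}
Choose first $q$, so that the last term is at most $\alpha\gamma/8$ in size. Then choose $L$, so that the bracket is at least $\alpha\gamma/2$. Both are absolute constants, and we set $\nu_0=2\sigma_0^{-2}$.

For $\nu\ge\nu_0/2$ and large $K$, some $\sigma\le1$ thus satisfies $\sigma^2(h_Q-h_P)\ge\alpha\gamma K/8N$. By (\ref{eq:cont}), \emph{every} coupling of $X$ drawn from $P$ with $X'$ drawn from $Q$ obeys
\begin{equation}
\big(\E|X-X'|^2\big)^{1/2}\ge c_1\frac{\sqrt K}N ,
\label{eq:W2}
\end{equation}
with an absolute constant $c_1>0$.

\subsection{Pixel Counts}
\label{sec:pixel}

Divide $[0,1)$ into $K$ equal cells $I_j$, and let $m_j$ be the number of detected atoms in $I_j$. By (\ref{eq:corr}), $\E m_j^2\le C\nu^2$ and $\E m_j^3\le C\nu^3$ in both scenarios. For real weights $t_i$, we have the large-sieve type bound
\begin{equation}
\Big|\sum_it_iv_{x_i}\Big|^2\le\frac C{\nu^2}\sum_j\Big(\sum_{x_i\in I_j}|t_i|\Big)^2 .
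\label{eq:sieve}
\end{equation}
Indeed, the indicator of $|l|<K$ is at most $2(1-|l|/2K)_+$. The corresponding Fej\'er kernel is at most $CK/(1+p^2)$ between cells that are $p$ steps apart on the circle.

Split each cell into $C_0N$ pixels, with $C_0$ an integer, and move every atom to the center of its pixel. Call the resulting vector $\tilde X$. The displacements are below $1/(C_0NK)$ and stay within the cells. Differentiation has norm at most $2\pi K$ on $\mathcal H$. Integrating along the displacements and using (\ref{eq:sieve}), we get
\begin{equation}
\big(\E|X-\tilde X|^2\big)^{1/2}\le\frac{C\sqrt K}{C_0N}.
\end{equation}
For a large absolute $C_0$, (\ref{eq:W2}) therefore holds for the pixelated images with $c_1/2$ in place of $c_1$.

Let $\ell$ be the sum over all pixels of the absolute differences between the counts of two images. Let $\ell_j\le m_j+m_j'$ be the contribution of $I_j$. By (\ref{eq:sieve}) and the Cauchy--Schwarz inequality,
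\begin{equation}
\E|\tilde X-\tilde X'|^2\le\frac C{\nu^2}\E\sum_j\ell_j^2\le\frac C{\nu^2}(\E\ell)^{1/2}\Big(\E\sum_j\ell_j^3\Big)^{1/2}\le C\Big(\frac{K\,\E\ell}\nu\Big)^{1/2}.
\end{equation}
Every coupling thus has $\E\ell\ge c_2\nu K/N^4$, with an absolute constant $c_2>0$.

If $\eta>1/2$, we discard atoms at random to reduce the efficiency to $1/2$. Discarding the common atoms of two images jointly does not increase $\ell$, so the bound for $\eta=1/2$ carries over. Now use Kantorovich--Rubinstein duality: the least value of $\E\ell$ over couplings equals the supremum of the difference of means over functions that are $1$-Lipschitz with respect to $\ell$. Whenever $\eta N\ge\nu_0$ and $K$ is large, it provides such a function $\Phi$ of the pixel counts with
\begin{equation}
\E_Q\Phi-\E_P\Phi\ge4\delta K,\qquad\delta=\frac{c_2\min(\eta,1/2)}{8N^3}.
\label{eq:gap}
\end{equation}

\subsection{A Single Snapshot}

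It remains to show that one snapshot suffices to measure $\Phi$. We claim that there is $c'=c'(N,\eta)>0$ such that, for large $K$ and any $1$-Lipschitz $\Phi$,
\begin{equation}
P(|\Phi-\E_P\Phi|\ge\delta K)+Q(|\Phi-\E_Q\Phi|\ge\delta K)\le e^{-c'K}.
\label{eq:conc}
\end{equation}

Under $Q$, this follows from classical inequalities \cite{BLM}. Given the phases, the number of atoms is Poisson with mean $\nu K$, and their positions are independent. The conditional mean of $\Phi$ is $1$-Lipschitz in this number. The Chernoff and bounded-differences inequalities thus show that $|\Phi-\E[\Phi|\theta]|<\delta K/2$, except with exponentially small probability. Coupling two Poisson processes through the minimum of their intensities gives
\begin{equation}
\big|\E[\Phi|\theta]-\E[\Phi|\theta']\big|\le2\nu\sqrt K\,|\theta-\theta'| .
\end{equation}
A uniform phase is a Lipschitz function of a Gaussian variable. By Gaussian concentration, a deviation $\delta K/2$ of $\E[\Phi|\theta]$ from its mean has probability at most $2\exp(-\delta^2K/C\nu^2)$.

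Under $P$, there are no hidden independent variables. We use instead the method of approximating the projector onto a state by a polynomial of low degree \cite{KAAV,AM}. The polynomial is supplied by a theorem of Sherstov \cite{Sherstov}. It states that a $k$-CNF formula, on Boolean inputs with at most $M$ ones, can be approximated pointwise within any $\varepsilon<1/2$ by a real polynomial of degree at most
\begin{equation}
C_k\,M^{k/(k+1)}\big[\ln(1/\varepsilon)\big]^{1/(k+1)},
\label{eq:sherstov}
\end{equation}
where $C_k$ depends only on $k$.

Give each of the $M$ atoms a coordinate in $[0,1)\times\{\text{detected},\text{missed}\}$. The state is then the symmetric wave function $\Psi$ with $N$ atoms in each mode $\varphi_n\otimes(\sqrt\eta,\sqrt{1-\eta})$. Let $\hat p_{j,n}$ project atom $j$ onto the $n$th of these modes, and let $\hat p_{j,0}=1-\sum_{n\ge1}\hat p_{j,n}$. These projectors commute, and exactly $M$ of them take the value $1$.

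Consider the condition that no atom has the label $0$ and no $N+1$ atoms share a label. It is an $(N+1)$-CNF formula in the $\hat p_{j,n}$. It forces exactly $N$ atoms into each mode, so on symmetric wave functions its projector is $|\Psi\rangle\langle\Psi|$. By (\ref{eq:sherstov}), for each $\beta>0$ there is $\beta'>0$, depending only on $\beta$ and $N$, with the following property. For large $M$, this projector is within $e^{-\beta'M}$ in operator norm of a sum $\hat R$ of operators, each acting on at most $\beta M$ atoms.

Let $\Phi_0$ be a median of $\Phi$. Put $F=\{\Phi\le\Phi_0\}$ and $F'=\{\Phi>\Phi_0+2\beta M\}$. Changing the coordinate of one atom changes $\Phi$ by at most $2$, so $\langle1_F\Psi|\hat R|1_{F'}\Psi\rangle=0$. Both vectors are symmetric, and hence
\begin{equation}
P(F)P(F')=\langle1_F\Psi|\Psi\rangle\langle\Psi|1_{F'}\Psi\rangle\le e^{-\beta'M}\sqrt{P(F)P(F')} .
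\end{equation}
Thus $P(F')\le2e^{-2\beta'M}$, and the lower tail is treated in the same way. Since $|\Phi-\Phi_0|\le2M$, the mean differs from the median by at most $2\beta M+o(1)$. The choice $\beta=\delta/5N$ completes the proof of (\ref{eq:conc}).

Finally, decide for symmetry breaking if $\Phi$ exceeds the midpoint of its two means. By (\ref{eq:gap}) and (\ref{eq:conc}), the sum of the error probabilities is at most $e^{-c'K}$. This remains true if $\Phi$ is shifted by up to $\delta K$, and so it tolerates the addition or deletion of $\delta K$ atoms. The theorem follows with $c=\min(c',\delta)$.

The discrimination does not rest on the fluctuation of the total number of atoms. If the symmetry-breaking state is conditioned to contain exactly $M$ atoms, the error probability of the same test grows at most by the factor $e\sqrt M$.

\section{Summary}

We have compared the complete snapshot distributions of the measurement-induced and symmetry-breaking scenarios for an array of independent condensates. Their average spectra coincide, and their few-atom distributions merge as the array grows. Yet, once the detected filling exceeds an absolute constant, the optimal error of a decision based on one far-field image is $e^{-\Theta(K)}$ at fixed $N$. A small $N$ is therefore not needed to separate the scenarios. A long array suffices, even with losses and finite pixels.

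The result has limitations. The gas is ideal, the mean populations are known, and the long-time limit is taken at each $K$ before $K$ is sent to infinity. The constant $\nu_0$ produced by the proof is very large and $c$ is very small, so no numerical claim is made for the experiment of Ref.~\cite{Hadzibabic}. The test is obtained by duality, and we do not know whether it can be evaluated efficiently.

The main open question concerns low filling. The count of dimensions requires the shot noise to be thin compared with the surface of the fringe patterns. We have not determined whether one snapshot remains conclusive when $\eta N$ is small, or whether there is a critical filling below which the error exponent vanishes.

\end{document}
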